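# Sharp joint local limit theorems for determinantal processes, and the local limit theorem for all β

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrester and Lebowitz proved a local central limit theorem for the number of points of a Hermitian determinantal process in one region. We prove it for the joint counts in any number of regions, and for all strongly Rayleigh vectors. If $\Sigma$ is the covariance matrix and $\tau=\mathbf 1^T\Sigma^{-1}\mathbf 1\le1$, the error lies between two absolute multiples of $\sqrt\tau$, in every dimension. We also show that the counting probabilities of every one-dimensional log-gas are log-concave. This proves the conjectured local limit theorem in the bulk and at the hard edge for every $\beta>0$, including the bulk GOE case.

## 1. Introduction

Let $X\in\mathbb Z^m$ be a random vector with mean $\mu$ and invertible covariance matrix $\Sigma$. With $\mathbf 1=(1,\dots,1)$, put
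$$G=\Sigma^{-1},\qquad \|x\|_G^2=x^TGx,\qquad D=\sqrt{\det(2\pi\Sigma)},\qquad \tau=\mathbf 1^TG\mathbf 1,$$
$$\Delta(X)=\sup_{x\in\mathbb R^m}\Big|D\,\mathbb P(X=\lfloor x\rfloor)-e^{-\|x-\mu\|_G^2/2}\Big|.$$
Floors and other scalar functions act on vectors coordinatewise. A sequence of vectors satisfies the *local central limit theorem* (LCLT) if $\Delta\to0$.

The main theorem of Forrester and Lebowitz [FL] says that $\Delta(N(J))\to0$ when $N(J)$ is the number of points of a Hermitian determinantal process in a region $J$ and $\sigma^2=\operatorname{Var}N(J)\to\infty$.

### Previous results

**One region.** The count $N(J)$ is a sum of independent Bernoulli variables [HKPV], so classical theory gives $\Delta=O(1/\sigma)$. Lebowitz, Pittel, Ruelle and Speer [LPRS] proved one-dimensional LCLTs under weaker assumptions on the zeros of the generating function.

**Several regions.** The joint generating function does not factor in general. For strongly Rayleigh vectors, Ghosh, Liggett and Pemantle [GLP] proved a joint CLT under a growth condition on the variance. Michelen and Sahasrabudhe [MS] showed that divergence of the variance suffices. These are weak limit theorems in fixed dimension. The multivariate local theorems of Bender and Richmond [BR] need further hypotheses, such as asymptotics of the generating function. Such asymptotics are available for special kernels, for example in [DIK]. I know of no earlier joint LCLT for general determinantal processes, even for two regions.

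**General β.** Forrester [Fo, Conjecture 6] conjectured the LCLT for the bulk and edge limits of β-ensembles. The paper [FL] proves the bulk cases $\beta=2,4$. It leaves $\beta=1$ open, for lack of a proof of unimodality. Ordinary CLTs are known for all β in the bulk [KVV], at the hard edge [Ho] and on the circle [Ki], and [FTW] gives a Berry–Esseen bound. The recent Fisher–Hartwig theorem [CMNN] controls the characteristic function of an arc count in a neighbourhood of $0$, which does not determine individual probabilities.

### New results

A polynomial is *stable* if it has no zero whose coordinates all lie in the open upper half-plane $\mathbb H$. Call $X\in\mathbb Z_{\ge0}^m$ *strongly Rayleigh* if its law is a weak limit of finitely supported laws with stable generating polynomials.

This class contains $(N(J_1),\dots,N(J_m))$ whenever the $J_i$ are disjoint and the process is determinantal with a Hermitian kernel that is trace class on $\bigcup J_i$ (see §2). Constants in $O(\cdot)$ and $\asymp$ below are absolute. In particular they do not depend on $m$.

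**Theorem 1.** *Let $m\ge1$, and let $X\in\mathbb Z_{\ge0}^m$ be strongly Rayleigh with invertible covariance matrix.*

* *(a) If $\tau\le1$, then $\Delta(X)=O(\sqrt\tau)$.*
* *(b) Always $\Delta(X)\ge\frac1{20}\min(1,\sqrt\tau)$.*
* *(c) If $\tau\le1$ and $\mu\in\mathbb Z^m$, then $D\,\mathbb P(X=\mu)=1+O(\tau)$.*

*Hence a sequence of such vectors, of arbitrary dimensions, satisfies the LCLT if and only if $\tau\to0$.*

For $m=1$ we have $\tau=1/\sigma^2$, and we recover the theorem of [FL] with its optimal rate. In general $\tau\le m/\lambda_{\min}(\Sigma)$.

**Corollary 2.**

* *(i) For fixed $m$, the counts of a Hermitian determinantal process in disjoint regions $J_1,\dots,J_m$ satisfy the joint LCLT if and only if $\operatorname{Var}N(\bigcup_{j\in S}J_j)\to\infty$ for every nonempty $S\subset\{1,\dots,m\}$.*
* *(ii) For the sine process, the counts in $m=m(s)$ consecutive intervals of length $s\to\infty$ satisfy the joint LCLT if and only if $m=o((\log s)^{1/3})$.*
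* *(iii) Let $X$ be strongly Rayleigh and $\theta\in\mathbb R^m$. Suppose the law of $X$ tilted by $e^{\theta\cdot X}$ has mean $k\in\mathbb Z^m$, invertible covariance $\Sigma_\theta$, and $\tau_\theta=\mathbf 1^T\Sigma_\theta^{-1}\mathbf 1\le1$. Then*
$$\mathbb P(X=k)=\frac{\mathbb E e^{\theta\cdot(X-k)}}{\sqrt{\det(2\pi\Sigma_\theta)}}\,\big(1+O(\tau_\theta)\big).$$

The second theorem needs no determinantal structure. Fix $\beta>0$. By a *log-gas* we mean a point process on $\mathbb R$ that is a limit in law, for the vague topology, of finite ensembles with densities proportional to
$$\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^n\omega(x_i).\tag{1}$$
The number $n$ and the measurable weight $\omega\ge0$ are arbitrary and may vary along the sequence. Examples are the finite ensembles themselves, $\mathrm{Sine}_\beta$ [VV], the hard-edge processes [RR], and $\mathrm{Airy}_\beta$. The circular β-ensemble takes the form (1) under $x=\tan(\theta/2)$.

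**Theorem 3.** *For a log-gas and $a_0<\dots<a_m$, let $Y_j=N((a_0,a_j])$ for $1\le j\le m$, and let $P(k)=\mathbb P(Y=k)$.*

*(a) For all $k,l\in\mathbb Z^m$,*
$$P(k)P(l)\le P\Big(\Big\lfloor\frac{k+l}2\Big\rfloor\Big)\,P\Big(\Big\lceil\frac{k+l}2\Big\rceil\Big).\tag{2}$$
*In particular, the number of points in an interval has a log-concave, hence unimodal, law.*

*(b) Let $Y^{(s)}$ be a sequence of such vectors, with $m$ fixed. Suppose $\sigma_s\to\infty$ and $(Y^{(s)}-c_s)/\sigma_s$ converges in law to a nondegenerate centred Gaussian with density $\gamma$. Then*
$$\sup_{k\in\mathbb Z^m}\big|\sigma_s^m\,\mathbb P(Y^{(s)}=k)-\gamma((k-c_s)/\sigma_s)\big|\to0 .$$
*Moreover, both $Y^{(s)}$ and the vector of counts in the intervals $(a_{j-1},a_j]$ satisfy the LCLT.*

**Corollary 4.** *Let $\beta>0$. For $\mathrm{Sine}_\beta$ with unit density and $\sigma_s^2=\frac{2}{\beta\pi^2}\log s$,*
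$$\lim_{s\to\infty}\ \sup_{k\in\mathbb Z}\Big|\sigma_s\,\mathbb P\big(N((0,s])=k\big)-\frac1{\sqrt{2\pi}}e^{-(k-s)^2/2\sigma_s^2}\Big|=0 .$$
*The LCLT also holds for $N((0,s])$ in every hard-edge process. It holds jointly for the counts of the circular β-ensemble, as $n\to\infty$, in fixed consecutive arcs with endpoints $-\pi<\theta_0<\dots<\theta_m<\pi$.*

At the soft edge, Theorem 3 reduces Forrester's conjecture to the ordinary CLT, which I do not prove here. No rate is claimed in Theorem 3.

## 2. Preliminaries for Theorem 1

### Determinantal counts are strongly Rayleigh

This is known [BBL, GLP], and we recall the argument. Let $0\le K\le I$ be trace class on $L^2(\bigcup J_j)$. By [So, Theorem 2],
$$\mathbb E\prod_j z_j^{N(J_j)}=\det\Big(I+\sum_j(z_j-1)1_{J_j}K\Big).$$
If $K$ has finite rank, this equals $\det(I-K+\sum_j z_jK^{1/2}1_{J_j}K^{1/2})$ on the range of $K$. When all $z_j\in\mathbb H$, this matrix has positive definite imaginary part, so it is invertible. A general $K$ is the trace-norm limit of its spectral truncations, and the generating functions converge.

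### Reduction to finite support

Let $X^{(r)}\Rightarrow X$, where the $X^{(r)}$ have stable generating polynomials. Each coordinate $X_j^{(r)}$ has a real-rooted generating polynomial, so it is a sum of independent Bernoulli variables. Its variance is at most its mean. Tightness and Chebyshev's inequality therefore bound the means.

Since $\mathbb Ee^{aX^{(r)}_j}\le\exp((e^a-1)\mathbb EX_j^{(r)})$, all exponential moments are bounded. Hence means, covariances and exponential tilts converge. Tilting rescales the variables of the generating polynomial by positive constants, so tilts of strongly Rayleigh laws are strongly Rayleigh.

It therefore suffices to prove the estimates of §§2–4 for finitely supported $X$ with a stable generating polynomial, and we assume this until §5.

### The covariance as a Dirichlet form

Let $n$ be the degree of the generating polynomial. Put $X_0=n-\sum_{j\ge1}X_j$, $\mu_0=\mathbb EX_0$, and
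$$p(z_0,\dots,z_m)=\mathbb E\prod_{j=0}^m z_j^{X_j}.$$
The homogenization of a stable polynomial with nonnegative coefficients is stable [BBL, Theorem 4.5], so $p$ is stable. By homogeneity, $p\ne0$ also when all $\operatorname{Re}z_j>0$. Factoring $p$ in the variable $z_k$ shows that
$$\operatorname{Im}(\partial_kp/p)\le0\quad\text{on }\mathbb H^{m+1}.\tag{3}$$

For distinct $i,j\in\{0,\dots,m\}$ put $w_{ij}=-\operatorname{Cov}(X_i,X_j)$, and put $w_{ii}=0$. For $j\neq k$ we have $\partial_j(\partial_kp/p)(\mathbf 1)=-w_{kj}$. By continuity (3) holds at $\mathbf 1+i\varepsilon e_j$, so $w_{kj}\ge0$.

Extend each $t\in\mathbb C^m$ by $t_0=0$. Since $\sum_{j=0}^mX_j$ is constant,
$$(\Sigma t)_k=\sum_{j=0}^m w_{kj}(t_k-t_j),\qquad Q(t):=t^*\Sigma t=\sum_{0\le i<j\le m}w_{ij}|t_i-t_j|^2.\tag{4}$$
Define the local energies
$$q_k(t)=\sum_{j=0}^m w_{kj}|t_k-t_j|^2,\qquad q=(q_1,\dots,q_m).$$

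The matrix $\Sigma$ is positive definite with nonpositive off-diagonal entries. For large $c$ we have $G=c^{-1}\sum_{r\ge0}(I-\Sigma/c)^r$, so **all entries of $G$ are nonnegative**.

Put $b=G\mathbf 1$. Then $b_j\ge G_{jj}>0$ and $\sum_j b_j=\tau$. The inequality $2v_iv_j\le v_i^2+v_j^2$ gives $G\preceq\operatorname{diag}(b)$. Inverting,
$$Q(v)\ge\sum_{j=1}^m v_j^2/b_j\qquad(v\in\mathbb R^m).\tag{5}$$

Let $T$ be a centred Gaussian vector with covariance $G$. Its density is $Z^{-1}e^{-Q(t)/2}$, where $Z=(2\pi)^m/D$.

**Lemma 5.** *We have*
$$\mathbb E|T|^2\le\tau,\qquad \mathbb E\sum_kT_k^2q_k(T)\le6\tau,\qquad \mathbb E\,\|q(T)\|_G^2\le12\tau .$$

*Proof.* Put $g_k=G_{kk}\le b_k$. Summing gives the first bound.

Let $d_k=\mathbb Eq_k(T)\ge0$. With $g_0=G_{k0}=0$, formula (4) gives
$$d_k=\sum_jw_{kj}(g_k+g_j-2G_{kj})=2(\Sigma G)_{kk}-(\Sigma g)_k=2-(\Sigma g)_k .$$
Thus $Gd=2b-g\le2b$ coordinatewise. It follows that
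$$d\cdot g\le d\cdot b=\mathbf 1^TGd\le2\tau,\qquad d^TGd\le2\,d\cdot b\le4\tau .$$
Centred jointly Gaussian variables satisfy $\mathbb E\xi^2\eta^2\le3\,\mathbb E\xi^2\,\mathbb E\eta^2$. Hence $\mathbb ET_k^2q_k(T)\le3g_kd_k$ and $\mathbb Eq_k(T)q_l(T)\le3d_kd_l$. Sum these bounds, using $G_{kl}\ge0$. ∎

## 3. The characteristic function on the whole torus

Let $\chi(t)=\mathbb Ee^{it\cdot(X-\mu)}$ for $t\in\mathbb R^m$.

We use the Helton–Vinnikov theorem [HV] in the form given in [LPR]. Let $H(x,y,z)$ be a real homogeneous polynomial of degree $n$ with $H(1,0,0)=1$, and suppose $H(\cdot,y,z)$ has only real zeros for all real $y,z$. Then $H=\det(xI+yA+zB)$ for some real symmetric $n\times n$ matrices $A,B$.

**Lemma 6.** *For all $t\in\mathbb R^m$,*
$$|\chi(t)|^2\le\exp\Big(-\sum_{0\le j<k\le m}w_{jk}\,|e^{it_j}-e^{it_k}|^2\Big).$$

*Proof.* In this proof all vectors, including $X$, are indexed by $0,\dots,m$. By stability, the theorem applies to $H(x,y,z)=p(x\mathbf 1+y\cos t+z\sin t)$. Let $A,B$ be the resulting matrices.

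Suppose $p(\mathbf 1+sv)=\det(I+sV)$ for all $s$. Comparing the coefficients of $s^2$ in the logarithms gives
$$\operatorname{tr}V^2=\sum_j\mu_jv_j^2-\operatorname{Var}(v\cdot X)=\sum_j\mu_jv_j^2-\sum_{j<k}w_{jk}(v_j-v_k)^2 .$$
Apply this to $(v,V)=(\cos t,A)$ and $(\sin t,B)$, and use $\sum_j\mu_j=n$. For $M=A+iB$ we obtain
$$\operatorname{tr}M^*M=\operatorname{tr}A^2+\operatorname{tr}B^2=n-\sum_{j<k}w_{jk}|e^{it_j}-e^{it_k}|^2 .$$
Now $|\chi(t)|^2=|H(0,1,i)|^2=\det M^*M$. Applying $\lambda\le e^{\lambda-1}$ to each eigenvalue of $M^*M$ bounds this by $\exp(\operatorname{tr}M^*M-n)$. ∎

The next lemma integrates this bound without losing any factor that depends on $m$.

**Lemma 7.** $\displaystyle\int_{[-\pi,\pi]^m}|\chi(t)|\,dt\le e^{56\tau}Z$.

*Proof.* For $z\in\mathbb C$, let $\Psi(z)$ be the median of the three numbers $\operatorname{Im}z$, $\frac12|z+1|$ and $-\frac12|z+1|$. The map $z\mapsto(\Psi(z),\frac12\operatorname{Re}z)$ is Lipschitz. Almost everywhere, its differential is that of $(\operatorname{Im}z,\frac12\operatorname{Re}z)$ or of $(\pm\frac12|z+1|,\frac12\operatorname{Re}z)$. Each of these has operator norm at most $1$, so the map is $1$-Lipschitz.

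Put $f(\theta)=\Psi(e^{i\theta})$. Explicitly,
$$f(\theta)=\begin{cases}\sin\theta,&|\theta|\le\pi/3,\\ \operatorname{sgn}(\theta)\cos(\theta/2),&\pi/3<|\theta|\le\pi.\end{cases}$$
By the Lipschitz property, $f(0)=0$ and (4),
$$\sum_{j<k}w_{jk}|e^{it_j}-e^{it_k}|^2\ge Q(f(t))+\tfrac14Q(\mathbf 1-\cos t).$$
Lemma 6 and (5) now give
$$|\chi(t)|\le e^{-Q(f(t))/2}\prod_{j=1}^m\exp\Big(-\frac{(1-\cos t_j)^2}{8b_j}\Big).\tag{6}$$

We bound the density of the image under $f$ of the measure $\exp(-(1-\cos\theta)^2/(8b_j))\,d\theta$. Up to endpoints, $f$ is injective on each of the two sets in its definition. Write $x=1-\cos\theta$.

* On the first set, $x\le\frac12$ and $|f'|=1-x\ge e^{-2x}$. The contribution is at most $e^{2x-x^2/(8b_j)}\le e^{8b_j}$.
* On the second set, $x\ge\frac12$ and $|f'|\ge\frac14$. The contribution is at most $4e^{-1/(32b_j)}\le48b_j$.

The density is therefore at most $e^{8b_j}+48b_j\le e^{56b_j}$. Integrating (6) with $u_j=f(t_j)$ gives at most $e^{56\sum_j b_j}\int_{\mathbb R^m} e^{-Q(u)/2}du=e^{56\tau}Z$. ∎

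## 4. The characteristic function near the origin

Since $p\neq0$ when all $\operatorname{Re}z_j>0$, the function
$$R(\zeta)=\log\mathbb Ee^{\zeta\cdot X}-\mu\cdot\zeta-\tfrac12\zeta^T\Sigma\zeta,\qquad R(0)=0,$$
is holomorphic for $\zeta\in\mathbb C^m$ with $\|\zeta\|_\infty<\pi/2$.

**Lemma 8.** *If $\|\zeta\|_\infty\le\frac1{10}$ and $1\le k\le m$, then $|\partial_kR(\zeta)|\le11\,q_k(\zeta)$.*

*Proof.* For $y\in\mathbb C^{m+1}$ with $y_k=0$ and $\|y\|_\infty<1$, expand
$$u(y):=(\partial_kp/p)(\mathbf 1+y)=\sum_{r\ge0}c_r(y),$$
where $c_r$ is a homogeneous polynomial of degree $r$. We have $c_0=\mu_k$ and $c_1(y)=-\sum_jw_{kj}y_j$.

*Step 1: real $y$.* Consider the real rational function $x\mapsto(\partial_kp/p)(x\mathbf 1+y)$. It vanishes at infinity, and by (3) its imaginary part is nonpositive on $\mathbb H$. Hence it equals $\sum_l\rho_l/(x-\lambda_l)$ with $\rho_l>0$ and $\lambda_l$ real. Moreover $|\lambda_l|\le\|y\|_\infty$, because $p$ does not vanish when all its arguments are positive, or all negative.

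By homogeneity, $c_r(y)=\sum_l\rho_l\lambda_l^r$. Therefore
$$c_2(y)\ge0,\qquad |c_r(y)|\le\|y\|_\infty^{r-2}c_2(y)\quad(r\ge2).$$

*Step 2: an upper bound on $c_2$.* The polynomial $(z_0\cdots z_m)^n\,p(1/z_0,\dots,1/z_m)$ is also homogeneous and stable with nonnegative coefficients. Its function $u$ is $n-u(y')$, where
$$y'_j=(1+y_j)^{-1}-1=-y_j+y_j^2-\cdots.$$
The quadratic part of $n-u(y')$ is $\sum_jw_{kj}y_j^2-c_2(y)$, and it is nonnegative by Step 1. Thus $c_2(y)\le\sum_jw_{kj}y_j^2$ for real $y$.

*Step 3: complex $y$.* Homogeneity gives
$$c_r(y)=\frac{2^r}{2\pi}\int_0^{2\pi}c_r\big(\operatorname{Re}(e^{i\theta}y)\big)e^{-ir\theta}\,d\theta .$$
So $|c_r(y)|\le2^r\|y\|_\infty^{r-2}\sum_jw_{kj}|y_j|^2$ for $r\ge2$. Summing over $r$,
$$|u(y)-\mu_k-c_1(y)|\le8\sum_jw_{kj}|y_j|^2\qquad(\|y\|_\infty\le\tfrac14).$$

Take $\eta_j=\zeta_j-\zeta_k$ and $y_j=e^{\eta_j}-1$ for $0\le j\le m$. Since $|\eta_j|\le\frac15$, we have $|y_j|\le1.11|\eta_j|<\frac14$ and $|y_j-\eta_j|\le|\eta_j|^2$. By homogeneity $\partial_k\log\mathbb Ee^{\zeta\cdot X}=u(y)$, and by (4) $c_1(\eta)=(\Sigma\zeta)_k$. The lemma follows because $8(1.11)^2+1<11$. ∎

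On the cube $\mathcal B=[-\frac1{10},\frac1{10}]^m$, write $R(it)=U(t)+iV(t)$ with $U,V$ real. Thus
$$\chi=e^{-Q/2}e^{U+iV}\quad\text{on }\mathcal B,$$
with $U$ even and $V$ odd. For a function $F$ on $\mathcal B$, write $\mathbb E_{\mathcal B}F=\mathbb E[F(T)1_{T\in\mathcal B}]$.

**Lemma 9.** *The quantities $\mathbb P(T\notin\mathcal B)$, $\mathbb E_{\mathcal B}V^2$ and $\mathbb E_{\mathcal B}|U|$ are all $O(\tau)$.*

*Proof.* First, $\mathbb P(T\notin\mathcal B)\le100\,\mathbb E|T|^2\le100\tau$.

By the Brascamp–Lieb inequality [BL], a Gaussian with covariance $G$, conditioned on a convex set, satisfies $\operatorname{Var}F\le\mathbb E\|\nabla F\|_G^2$. The odd function $V$ has conditional mean zero on $\mathcal B$, and $|\partial_kV|\le11q_k$ by Lemma 8. Since $G$ has nonnegative entries, Lemma 5 gives
$$\mathbb E_{\mathcal B}V^2\le121\,\mathbb E\|q(T)\|_G^2=O(\tau).$$

To bound $U$, fix $t\in\mathcal B\setminus\{0\}$ and set
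$$\psi(s)=\tfrac12\big[(\partial_kR)(st)-(\partial_kR)(-st)\big],\qquad |s|\le\rho:=\frac1{10\|t\|_\infty}.$$
Note that $\rho\ge1$. The function $\psi$ is holomorphic and odd, and $|\psi(s)|\le11|s|^2q_k(t)$. It therefore vanishes to order at least three at $0$. The maximum principle for $\psi(s)/s^3$ gives
$$|\partial_kU(t)|=|\psi(i)|\le 11q_k(t)/\rho=110\,\|t\|_\infty\,q_k(t).$$

Let $t^a$ be obtained by truncating each coordinate of $t$ to $[-a,a]$. Then $\|t^a\|_\infty\le a$ and $q_k(t^a)\le q_k(t)$. Along the path $a\mapsto t^a$, coordinate $k$ moves only while $a<|t_k|$. Integrating from $U(0)=0$,
$$|U(t)|\le\sum_k\int_0^{|t_k|}110\,a\,q_k(t)\,da=55\sum_kt_k^2q_k(t).$$
Lemma 5 gives $\mathbb E_{\mathcal B}|U|\le330\tau$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Theorem 1(a) and (c).** By §2, it is enough to prove the bounds for finitely supported $X$ with $\tau\le2$. Put
$$\varepsilon=Z^{-1}\int_{[-\pi,\pi]^m\setminus\mathcal B}|\chi| .$$
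Lemma 7 says that $\varepsilon+\mathbb E_{\mathcal B}e^U\le e^{56\tau}$. Since $|e^U-1|\le e^U-1+2|U|$, Lemma 9 gives
$$\varepsilon+\mathbb E_{\mathcal B}|e^U-1|\le e^{56\tau}-1+\mathbb P(T\notin\mathcal B)+2\,\mathbb E_{\mathcal B}|U|=O(\tau).$$
By Fourier inversion, uniformly in $k\in\mathbb Z^m$,
$$D\,\mathbb P(X=k)=\frac1Z\int_{[-\pi,\pi]^m}\chi(t)e^{-it\cdot(k-\mu)}dt=\mathbb E\big[e^{iV(T)-iT\cdot(k-\mu)}1_{T\in\mathcal B}\big]+O(\tau).$$

If $k=\mu$, take real parts and use $1-\cos V\le V^2/2$ with Lemma 9. This proves (c).

For general $k$, use $\mathbb E_{\mathcal B}|e^{iV}-1|\le(\mathbb E_{\mathcal B}V^2)^{1/2}$ to obtain
$$D\,\mathbb P(X=k)=\mathbb Ee^{-iT\cdot(k-\mu)}+O(\sqrt\tau)=e^{-\|k-\mu\|_G^2/2}+O(\sqrt\tau).$$
Because $G$ has nonnegative entries,
$$\|x-\lfloor x\rfloor\|_G\le\|\mathbf 1\|_G=\sqrt\tau\qquad(x\in\mathbb R^m).\tag{7}$$
The function $r\mapsto e^{-r^2/2}$ is $1$-Lipschitz, so (a) follows.

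**Theorem 1(b).** Inequality (7), and the representation (4) with nonnegative weights, pass to limits. They therefore hold for every strongly Rayleigh $X$ with invertible covariance.

Let $\Gamma(x)=e^{-\|x-\mu\|_G^2/2}$ and $k=\lfloor\mu\rfloor$. On each cube $l+[0,1]^m$ with $l\in\mathbb Z^m$, the oscillation of $\Gamma$ is at most $2\Delta$.

If $\tau\ge1$, one of $k$ and $k+\mathbf 1$ has $G$-distance at least $\frac12$ from $\mu$. Hence $2\Delta\ge1-e^{-1/8}>\frac1{10}$.

If $\tau\le1$, let $r=\lceil3/\sqrt\tau\rceil\le4/\sqrt\tau$. By (7), $\|k-\mu\|_G\le1$, and so $\|k+r\mathbf 1-\mu\|_G\ge2$. Passing through $r$ cubes gives $2r\Delta\ge e^{-1/2}-e^{-2}>0.4$. Thus $\Delta\ge\sqrt\tau/20$. ∎

*Remark.* Part (b) uses the supremum over real $x$, as in [FL]. The bound in (a) cannot be improved in general even on lattice points. Take $m$ independent Poisson variables of mean $\lambda=mr^2$, with $r$ a large integer, so that $\sqrt\tau=1/r$. The Gaussian term equals $e^{-1/2}$ at both points $(\lambda\pm r)\mathbf 1$. The logarithm of the ratio of their probabilities is
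$$-m\log\Big(1+\frac r\lambda\Big)-m\sum_{j=1}^{r-1}\log\Big(1-\frac{j^2}{\lambda^2}\Big)=-\frac1r+\frac1{3mr}+O(r^{-2}).$$

**Corollary 2.** For (i) and (ii) we use $\tau=\sup_{u\ne0}(\mathbf 1\cdot u)^2/Q(u)$.

(i) Let $v=\min_{S\ne\emptyset}Q(\mathbf 1_S)$ be the smallest variance of a union. For real $u$, write $|u|=\sum_{l=1}^ma_l\mathbf 1_{S_l}$ with $a_l\ge0$ and nested sets of sizes $|S_l|=l$. For fixed $i,j$, the nonzero differences $\mathbf 1_{S_l}(i)-\mathbf 1_{S_l}(j)$ all have the same sign. So (4) gives
$$Q(u)\ge Q(|u|)\ge v\sum_la_l^2\ge v\,\|u\|_1^2/m^3.$$
Thus $\Sigma$ is invertible when $v>0$, and $\tau\le m^3/v$. Testing with $u=\mathbf 1_S$ gives $\tau\ge1/v$. Now apply Theorem 1.

(ii) Let $J_j=((j-1)s,js]$ for $j\in\mathbb Z$, and extend $u$ by zero outside $\{1,\dots,m\}$. The sine kernel is a projection, so
$$Q(u)=\sum_{i<j}\kappa_{j-i}(u_i-u_j)^2,\qquad \kappa_d=\int_{J_0}\int_{J_d}\frac{\sin^2\pi(x-y)}{\pi^2(x-y)^2}\,dx\,dy,$$
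where the sum runs over all integers $i<j$. For $s\ge2$ we have $\kappa_1\asymp\log s$, and $\kappa_d=O(d^{-2})$ for $d\ge2$.

Since $\|u\|_\infty^2\le m\sum_j(u_{j+1}-u_j)^2$, we get $\tau=O(m^3/\log s)$. Conversely, $u_j=\min(j,m+1-j)$ has $\mathbf 1\cdot u\asymp m^2$ and $Q(u)=O(m\log s+m^2)$. Hence $\tau\ge c\,m^3/(\log s+m)$ for an absolute $c>0$. So $\tau\to0$ exactly when $m^3=o(\log s)$.

(iii) Apply Theorem 1(c) to the tilted law. ∎

## 6. Log-gases

We use two known results.

**Discrete Prékopa–Leindler inequality** (Klartag and Lehec [KL]; see also [HKS]). Suppose $f_1,\dots,f_4:\mathbb Z^d\to[0,\infty)$ satisfy
$$f_1(x)f_2(y)\le f_3\big(\lfloor\tfrac{x+y}2\rfloor\big)f_4\big(\lceil\tfrac{x+y}2\rceil\big)\quad\text{for all }x,y.$$
Then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.

**Log-concave extension** [Mu, Chapter 7]. If a probability mass function $P$ on $\mathbb Z^m$ satisfies (2), then $-\log P$ is $L^\natural$-convex and hence extends to a convex function. Thus $P$ extends to a log-concave function $\mathbb R^m\to[0,\infty)$. For $m=1$ this is linear interpolation of $\log P$.

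Log-concavity of particle *positions* in such ensembles was studied in [BKM]. To reach particle *counts*, with an arbitrary weight $\omega$, we apply the first result to the counting function. The principle that balanced configurations minimize a convex repulsive energy goes back to Hubbard [Hu].

### Proof of Theorem 3(a)

*Step 1: a discrete gas.* Take sites $s_1<\dots<s_M$ with weights $\nu(s_j)\ge0$. Give each set $S$ of $n$ sites the weight
$$W(S)=\prod_{\{x,y\}\subset S}|x-y|^\beta\prod_{x\in S}\nu(x).$$
Let $j_0$ be the number of sites in $(-\infty,a_0]$. Encode $S$ by its height function
$$h_j=|S\cap\{s_1,\dots,s_j\}|-|S\cap\{s_1,\dots,s_{j_0}\}|,\qquad0\le j\le M.$$
The height functions are exactly the $h\in\mathbb Z^{M+1}$ with increments in $\{0,1\}$, $h_{j_0}=0$ and $h_M-h_0=n$. Regard $W$ as a function on $\mathbb Z^{M+1}$ that vanishes at all other vectors. Each $Y_i$ is one of the coordinates of $h$.

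Let $h,h'$ encode $S,S'$. Put $h^-=\lfloor(h+h')/2\rfloor$ and $h^+=\lceil(h+h')/2\rceil$. If $h+h'$ increases by $r$ between two indices, then $h^-$ and $h^+$ increase by $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$, in some order.

Consequently $h^\pm$ encode sets $S^\pm$ of $n$ sites. For every interval $I$, the numbers $|S^-\cap I|$ and $|S^+\cap I|$ differ by at most one and have sum $|S\cap I|+|S'\cap I|$. Taking $I$ to be a single site shows that the product of all $\nu$-factors is unchanged. Convexity gives
$$\binom{|S^-\cap I|}2+\binom{|S^+\cap I|}2\le\binom{|S\cap I|}2+\binom{|S'\cap I|}2 .$$
Integrate this over $I=(u,u+\ell]$, $u\in\mathbb R$. With $\mathcal E_\ell(S)=\sum_{\{x,y\}\subset S}(\ell-|x-y|)_+$, we get
$$\mathcal E_\ell(S^-)+\mathcal E_\ell(S^+)\le\mathcal E_\ell(S)+\mathcal E_\ell(S')\qquad(\ell>0).\tag{8}$$

Fix $L>s_M-s_1$. For $0<r\le L$,
$$-\log r=-\log L+\frac{(L-r)_+}{L}+\int_0^L(\ell-r)_+\frac{d\ell}{\ell^2}.$$
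All four sets contain the same number of pairs, so (8) implies
$$W(S)W(S')\le W(S^-)W(S^+).$$
Apply the discrete Prékopa–Leindler inequality to $W$ multiplied by the indicators of $\{Y=k\}$, $\{Y=l\}$, $\{Y=\lfloor\frac{k+l}2\rfloor\}$ and $\{Y=\lceil\frac{k+l}2\rceil\}$, respectively. This gives (2) for the discrete gas.

*Step 2: limits.* Inequality (2) is preserved under convergence in law of $Y$.

Suppose first that $\omega$ is bounded with compact support. Let $\nu$ be the image of $\omega(x)dx$ under rounding to a grid, and let the mesh tend to zero. The interaction factor in (1) is continuous and vanishes when two points coincide. So the discrete gases converge weakly to (1). The ensemble (1) almost surely has no point at any $a_j$, so $Y$ converges in law.

For general $\omega$, use the weights $\min(\omega,L)1_{[-L,L]}$ and monotone convergence as $L\to\infty$.

Finally, for a vague limit of ensembles, $Y$ converges in law whenever no $a_j$ is a fixed atom of the limit process. There are at most countably many fixed atoms. Approximating the $a_j$ from the right removes this restriction. ∎

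Letting $a_m\to\infty$ extends (2) to half-lines that contain finitely many points, as at the soft edge. The proof of part (b) uses only (2), so it applies there too.

### Proof of Theorem 3(b)

The passage from a CLT to an LCLT through log-concavity follows Bender [Be] and Bender–Richmond [BR]. We give the details.

Let $\bar P_s$ be a log-concave extension of the mass function of $Y^{(s)}$, and put
$$f_s(x)=\sigma_s^m\bar P_s(c_s+\sigma_sx).$$
By weak convergence, for every ball $O$, the average of $f_s$ over $O\cap\sigma_s^{-1}(\mathbb Z^m-c_s)$ tends to the average of $\gamma$ over $O$.

Fix $x$ and $0<\varepsilon<\gamma(x)$. We work inside a neighbourhood of $x$ on which $|\gamma-\gamma(x)|<\varepsilon/2$. Choose a small simplex with $x$ in its interior. Choose small balls about its vertices and a radius $\rho>0$ such that any choice of one point from each ball has $B(x,3\rho)$ in its convex hull.

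For large $s$, each vertex ball contains a point where $f_s\ge\gamma(x)-\varepsilon$. By log-concavity,
$$f_s\ge\gamma(x)-\varepsilon\quad\text{on }B(x,3\rho).$$
For large $s$ there is also $y_s\in B(x,\rho)$ with $f_s(y_s)\le\gamma(x)+\varepsilon$. For every $x'\in B(x,\rho)$ we have $2y_s-x'\in B(x,3\rho)$, so
$$f_s(x')\le\frac{f_s(y_s)^2}{f_s(2y_s-x')}\le\frac{(\gamma(x)+\varepsilon)^2}{\gamma(x)-\varepsilon}.$$
Thus $f_s\to\gamma$ locally uniformly.

Choose $L$ with $\gamma<\gamma(0)/e$ on the sphere $|x|=L$. For large $s$, log-concavity along rays gives
$$f_s(x)\le f_s(0)e^{-|x|/L}\qquad(|x|\ge L).$$
Hence $f_s\to\gamma$ uniformly on $\mathbb R^m$, which is the displayed claim.

The same tail bound shows that the mean and covariance of $(Y^{(s)}-c_s)/\sigma_s$ converge to those of $\gamma$. Since $\sigma_s\to\infty$ and $\gamma$ is uniformly continuous, $\Delta(Y^{(s)})\to0$. The vector of counts in the intervals $(a_{j-1},a_j]$ is the image of $Y^{(s)}$ under a fixed linear bijection of $\mathbb Z^m$, so the same conclusions hold for it. ∎

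### Proof of Corollary 4

Apply Theorem 3(b) to the following known CLTs, each valid for all $\beta>0$.

* For $\mathrm{Sine}_\beta$ with unit density, $(N((0,s])-s)/\sqrt{\log s}$ converges to a centred Gaussian of variance $2/(\beta\pi^2)$ [KVV].
* For the hard-edge process with parameter $a>-1$, in singular-value coordinates, the count in $(0,\lambda]$, deterministically centred and divided by $\sqrt{\log\lambda}$, converges to a centred Gaussian of variance $1/(\beta\pi^2)$ [Ho, Theorem 2].
* For the circular ensemble, the centred counts in $(\theta_0,\theta_j]$, multiplied by $\sqrt{\beta\pi^2/\log n}$, converge jointly to $(\xi_j-\xi_0)_{j=1}^m$, where $\xi_0,\dots,\xi_m$ are independent standard Gaussians [Ki]. This limit is nondegenerate. ∎

## References

* [BBL] J. Borcea, P. Brändén, T. Liggett, *Negative dependence and the geometry of polynomials*, J. Amer. Math. Soc. 22 (2009).
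* [Be] E. Bender, *Central and local limit theorems applied to asymptotic enumeration*, J. Combin. Theory A 15 (1973).
* [BKM] J. Baslingker, M. Krishnapur, M. Madiman, *Log-concavity in one-dimensional Coulomb gases and related ensembles*, arXiv:2412.15116.
* [BL] H. Brascamp, E. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems*, J. Funct. Anal. 22 (1976).
* [BR] E. Bender, L. B. Richmond, *Central and local limit theorems applied to asymptotic enumeration II*, J. Combin. Theory A 34 (1983).
* [CMNN] R. Chhaibi, P.-L. Méliot, J. Najnudel, A. Nikeghbali, *Fisher–Hartwig asymptotics and critical moments for the circular beta ensemble*, arXiv:2611.02205.
* [DIK] P. Deift, A. Its, I. Krasovsky, *Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher–Hartwig singularities*, Ann. of Math. 174 (2011).
* [FL] P. Forrester, J. Lebowitz, *Local central limit theorem for determinantal point processes*, J. Stat. Phys. 157 (2014), arXiv:1311.7126.
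* [Fo] P. Forrester, *Asymptotics of spacing distributions 50 years later*, arXiv:1204.3225.
* [FTW] R. Feng, G. Tian, D. Wei, *The Berry–Esseen theorem for circular β-ensemble*, arXiv:1905.09448.
* [GLP] S. Ghosh, T. Liggett, R. Pemantle, *Multivariate CLT follows from strong Rayleigh property*, arXiv:1607.03036.
* [HKPV] J. B. Hough, M. Krishnapur, Y. Peres, B. Virág, *Determinantal processes and independence*, Probab. Surveys 3 (2006).
* [HKS] D. Halikias, B. Klartag, B. Slomka, *Discrete variants of Brunn–Minkowski type inequalities*, Ann. Fac. Sci. Toulouse 30 (2021).
* [Ho] D. Holcomb, *The random matrix hard edge: rare events and a transition*, arXiv:1610.05367.
* [Hu] J. Hubbard, *Generalized Wigner lattices in one dimension and some applications to TCNQ salts*, Phys. Rev. B 17 (1978).
* [HV] J. W. Helton, V. Vinnikov, *Linear matrix inequality representation of sets*, Comm. Pure Appl. Math. 60 (2007).
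* [Ki] R. Killip, *Gaussian fluctuations for β ensembles*, Int. Math. Res. Not. (2008).
* [KL] B. Klartag, J. Lehec, *Poisson processes and a log-concave Bernstein theorem*, Studia Math. 247 (2019).
* [KVV] E. Kritchevski, B. Valkó, B. Virág, *The scaling limit of the critical one-dimensional random Schrödinger operator*, Comm. Math. Phys. 314 (2012).
* [LPR] A. Lewis, P. Parrilo, M. Ramana, *The Lax conjecture is true*, Proc. Amer. Math. Soc. 133 (2005).
* [LPRS] J. Lebowitz, B. Pittel, D. Ruelle, E. Speer, *Central limit theorems, Lee–Yang zeros, and graph-counting polynomials*, J. Combin. Theory A 141 (2016).
* [MS] M. Michelen, J. Sahasrabudhe, *Central limit theorems and the geometry of polynomials*, arXiv:1908.09020.
* [Mu] K. Murota, *Discrete Convex Analysis*, SIAM, 2003.
* [RR] J. Ramírez, B. Rider, *Diffusion at the random matrix hard edge*, Comm. Math. Phys. 288 (2009).
* [So] A. Soshnikov, *Determinantal random point fields*, Russian Math. Surveys 55 (2000).
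* [VV] B. Valkó, B. Virág, *Continuum limits of random matrices and the Brownian carousel*, Invent. Math. 177 (2009).
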